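\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of multiplicity for mass constrained Allen--Cahn equations on manifolds with boundary}
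\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corona, Nardulli, Oliver-Bonafoux, Orlandi and Piccione bounded from below the number of solutions of the Allen--Cahn equation with small prescribed mass on a compact manifold $M$. Their bounds involve the topology of $\partial M$ for Neumann conditions and that of $M$ for Dirichlet conditions. We derive both results at once from the sharp Euclidean $L^1$ Sobolev inequality and a partition of unity. The proof needs no $\Gamma$-convergence, no isoperimetric profile and no blow-up analysis, and it gives the energy level explicitly. A short additional argument removes the subcritical growth assumption on the potential.
\end{abstract}

\emph{2020 Mathematics Subject Classification:} 35A15, 58E05, 58J32.

\emph{Key words and phrases:} Allen--Cahn equations, mass constraint, Sobolev inequality, photography method, manifolds with boundary.

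\section{Introduction}

Throughout the paper, $(M,g)$ is a compact smooth Riemannian manifold of dimension $n\ge2$ with nonempty boundary, and $W\colon\R\to[0,+\infty)$ is a $C^3$ function which vanishes exactly at $0$ and $1$. Integrals over subsets of $M$ refer to the Riemannian measure $\mathrm{d}v_g$. Given $\eps,m>0$, we look for a function $u$ and a number $\lambda$ such that
\begin{equation}\label{eq:PDE}
-\eps\Delta u+\frac1\eps W'(u)=\lambda\quad\text{in }M,\qquad \int_M u=m.
\end{equation}
We speak of the \emph{Neumann problem} when $\partial u/\partial\nu=0$ is imposed on $\partial M$, and of the \emph{Dirichlet problem} when $u=0$ is imposed. These are the Euler--Lagrange equations of the energy
\[
\CE_\eps(u)=\int_M\Big(\frac\eps2|\nabla u|^2+\frac1\eps W(u)\Big)
\]
on the affine spaces $\CH_m\subset H^1(M)$ and $\CH_{m,0}\subset H^1_0(M)$, respectively, of functions with integral $m$.

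Since the work of Modica \cite{Mo}, the functional $\CE_\eps$ has been understood as a diffuse version of the perimeter. One therefore expects a function of small mass and low energy to look like a single droplet, and the possible positions of the droplet to produce many critical points. Benci, Nardulli, Osorio Acevedo and Piccione \cite{BNOP} carried this out on closed manifolds. Manifolds with boundary were treated by Corona, Nardulli, Oliver-Bonafoux, Orlandi and Piccione \cite{CNOOP}, and our aim is to give a short proof of their two main theorems. Their hypotheses on the potential are:
\begin{enumerate}
\item[(A1)] $W''(0)>0$ and $W''(1)>0$;
\item[(A2)] for some $R,\alpha>0$, one has $W'(t)\,t\ge\alpha t^2$ whenever $|t|\ge R$;
\item[(A3)] $W''(t)=O(|t|^{p-2})$ as $|t|\to\infty$ for some $p\in[2,2^*)$, where $2^*=2n/(n-2)$ for $n\ge3$ and $2^*=+\infty$ for $n=2$.
\end{enumerate}
We write $\cat(X)$ for the Lusternik--Schnirelmann category of a space $X$, normalized so that a point has category $1$, and $\mathscr P_1(X)$ for the sum of its Betti numbers.

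\begin{theoremletter}[\cite{CNOOP}]\label{thm:A}
Suppose {\rm(A1)--(A3)}. There is $m^*>0$ such that to each $m\in(0,m^*)$ there correspond $\eps_m,c_m>0$ with the following properties for all $\eps\in(0,\eps_m)$.
\begin{enumerate}[(i)]
\item The Neumann problem has at least $\cat(\partial M)$ solutions with $\CE_\eps\le c_m$, and at least one with $\CE_\eps>c_m$.
\item If every critical point of $\CE_\eps|_{\CH_m}$ is non-degenerate, it has at least $\mathscr P_1(\partial M)$ solutions with $\CE_\eps\le c_m$, and at least $\mathscr P_1(\partial M)-1$ with $\CE_\eps>c_m$.
\end{enumerate}
\end{theoremletter}

\begin{theoremletter}[\cite{CNOOP}]\label{thm:B}
Suppose {\rm(A1)--(A3)}. There is $m^*>0$ such that to each $m\in(0,m^*)$ there correspond $\eps_m,c_m>0$ with the following properties for all $\eps\in(0,\eps_m)$.
\begin{enumerate}[(i)]
\item The Dirichlet problem has at least $\cat(M)$ solutions with $\CE_\eps\le c_m$ and, provided $\cat(M)>1$, at least one with $\CE_\eps>c_m$.
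\item If every critical point of $\CE_\eps|_{\CH_{m,0}}$ is non-degenerate, it has at least $\mathscr P_1(M)$ solutions with $\CE_\eps\le c_m$, and at least $\mathscr P_1(M)-1$ with $\CE_\eps>c_m$.
\end{enumerate}
\end{theoremletter}

\begin{remark}\label{rem:explicit}
Our proof also shows how the constants depend on $m$. Let $\omega_n$ be the volume of the unit ball of $\R^n$, and set
\begin{equation}\label{eq:constants}
\sigma=\int_0^1\sqrt{2W(t)}\de t,\qquad S_k=n\Big(\frac{\omega_n}{k}\Big)^{1/n},\qquad J(m)=\sigma S_k\,m^{\frac{n-1}{n}},
\end{equation}
with $k=2$ for the Neumann problem and $k=1$ for the Dirichlet problem. For every $\theta\in(1,2^{1/n})$ there is $\delta=\delta(M,g,W,\theta)>0$ such that one can take
\[
m^*=\delta,\qquad \eps_m=\delta\,m^{\frac{n+1}{n}},\qquad c_m=\theta J(m).
\]
The scale $\eps\sim m^{(n+1)/n}$ is the known threshold for droplet formation, see \cite{CCELM}: at this scale the constant function $m/\vol(M)$ has energy comparable to $J(m)$.
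\end{remark}

\begin{remark}
Whether Theorems \ref{thm:A} and \ref{thm:B} hold without (A3) is left open in \cite[Remark 1.5]{CNOOP}. In that generality only the solutions of low energy are obtained there. We show in Section \ref{sec:growth} that the answer is affirmative.
\end{remark}

To our knowledge, the only earlier proof of these theorems is the one in \cite{CNOOP}; see \cite{ANP} for a recent survey, and \cite{ACNPP} for the same strategy applied to systems. It first lets $\eps\to0$, using a $\Gamma$-convergence theorem for each boundary condition, and then studies two isoperimetric problems as $m\to0$. The second step relies on the asymptotics of the isoperimetric profile \cite{BR}, on Fall's perturbed half-spheres \cite{Fa}, and on a compactness theorem for sets of finite perimeter in sequences of $\mathrm{RCD}$ spaces \cite{AnNP}. We keep the topological framework, which is the photography method of Benci and Cerami \cite{BC}, and replace both limiting procedures by one elementary inequality, Lemma \ref{lem:sobolev}.

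Our tools have classical sources. Lemma \ref{lem:sobolev} is a variant of Aubin's observation \cite{Au} that the Sobolev constant improves by a factor $2^{1/n}$ for balanced functions. Its proof combines the H\"older and Sobolev inequalities on a covering, as in Lions \cite[Lemma I.1]{Li}, while keeping the sharp constant. For sets of small volume, related localization arguments appear in \cite{BM} and \cite[Section 2.5]{Na}. The function $\Phi$ of Section \ref{sec:conc} and the profile $\psi$ of Section \ref{sec:photo} come from Modica and Mortola \cite{MM,Mo}. Our barycenter is a discrete version of Petean's center of mass for functions with more than half of their mass in a small ball \cite[Section 5]{Pe}.

\section{Sketch of the proofs}

We treat the two problems together by setting
\[
(V,X,k)=\begin{cases}
(H^1(M),\ \partial M,\ 2)&\text{in the Neumann case},\\
(H^1_0(M),\ M,\ 1)&\text{in the Dirichlet case},
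\end{cases}
\]
and $\CH=\{u\in V:\int_Mu=m\}$. The letter $C$ denotes constants independent of $m$, $\eps$ and $u$. We have
\begin{equation}\label{eq:wells}
\dist(t,\{0,1\})^2\le C\,W(t)\qquad\text{for all }t\in\R.
\end{equation}
This follows from (A1) near the wells, from integrating (A2) near infinity, and from compactness elsewhere.

The next two statements are standard. We include their proofs for completeness.

\begin{lemma}\label{lem:PS}
Under {\rm(A1)--(A3)}, the functional $\CE_\eps|_\CH$ is of class $C^2$ and satisfies the Palais--Smale condition. Its critical points solve \eqref{eq:PDE} with the corresponding boundary condition.
\end{lemma}

\begin{proof}
The $C^2$ regularity follows from (A3) and the embedding $H^1\subset L^p$, which is compact. Let $(u_j)$ be a Palais--Smale sequence. It is bounded in $H^1$ by \eqref{eq:wells}, so a subsequence converges to some $u\in\CH$ weakly in $H^1$ and strongly in $L^p$. By (A3), $W'(u_j)$ is bounded in $L^{p/(p-1)}$. Testing $\mathrm{d}\CE_\eps(u_j)$ with the tangent vector $u_j-u$ thus gives $\int_M\langle\nabla u_j,\nabla(u_j-u)\rangle\to0$, and so $u_j\to u$ in $H^1$. The last assertion follows from the Lagrange multiplier rule and elliptic regularity.
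\end{proof}

\begin{theoremletter}[Photography method, cf.\ \cite{BC}]\label{thm:photo}
Let $f$ be a $C^2$ functional on $\CH$ which is bounded below and satisfies the Palais--Smale condition, and write $f^a=\{f\le a\}$. Let $c<c'$, and let
\[
\CP\colon X\to\{f<c\},\qquad \CB\colon f^{c'}\to X
\]
be continuous maps with $\CB\circ\CP$ homotopic to the identity. Then $f$ has at least $\cat(X)$ critical points in $f^c$ and, if $\cat(X)>1$, at least one outside $f^c$. If all critical points are non-degenerate, at least $\mathscr P_1(X)$ of them lie in $f^c$ and at least $\mathscr P_1(X)-1$ lie outside.
\end{theoremletter}

\begin{proof}
We use three basic facts of critical point theory \cite{Pa63,Pa66,Ch}, valid for regular values $a<b$.
\begin{enumerate}[(a)]
\item The set $f^a$ contains at least $\cat(f^a)$ critical points.
\item If no critical value exceeds $a$, then $f^a$ is a deformation retract of $\CH$.
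\item If all critical points are non-degenerate, each sublevel contains finitely many of them. There are at least $\dim H_*(f^a)$ in $f^a$, and at least $\dim H_*(f^b,f^a)$ in $f^b\setminus f^a$ (homology with coefficients in a field).
\end{enumerate}
Let $a_0=\max f\circ\CP<c$. For $a\in[a_0,c']$ the identity of $X$ factors through $f^a$ up to homotopy. Hence $\cat(f^a)\ge\cat(X)$, and $\CP_*\colon H_*(X)\to H_*(f^a)$ is injective.

Either $f^c$ contains infinitely many critical points, or there is a regular value $a\in(a_0,c)$, to which we apply (a) and (c). This proves both claims about $f^c$. If there is no critical point outside $f^c$, then $f^{c'}$ is contractible by (b), so $\cat(X)=1$.

In the non-degenerate case, choose a regular value $a\in(c,c')$. The segments joining $\CP(X)$ to a fixed point of $\CH$ form a compact set, so they lie in $f^b$ for some regular value $b>a$. The image under $\CP_*$ of the reduced homology of $X$, which has dimension $\mathscr P_1(X)-1$, then lies in the kernel of $H_*(f^a)\to H_*(f^b)$. The exact sequence of the pair gives $\dim H_*(f^b,f^a)\ge\mathscr P_1(X)-1$, and we conclude by (c).
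\end{proof}

It remains to construct $\CP$ and $\CB$ for $f=\CE_\eps|_\CH$. The guiding idea is the following. A round droplet of mass $m$ (a half-ball at the boundary in the Neumann case) has energy close to $J(m)$, and these droplets give $\CP$. Splitting the droplet into two equal ones multiplies the energy by $2^{1/n}$. In the Neumann case, moving it to the interior costs the same factor. Accordingly, we show that below this threshold some small ball centered on $X$ carries more than half of the mass. Any two such balls intersect, so their centers can be averaged, and this gives $\CB$.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

Put $q=n/(n-1)$, recall the notation \eqref{eq:constants}, and fix numbers
\[
1<\theta<\theta'<\gamma<2^{1/n}.
\]
We work in the range
\begin{equation}\label{eq:range}
0<m<\delta,\qquad 0<\eps<\delta\,m^{\frac{n+1}{n}},
\end{equation}
and $o(1)$ denotes a quantity that tends to $0$ as $\delta\to0$, uniformly in all other variables.

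Embed $M$ smoothly in some $\R^N$. The compact submanifold $X$ is a neighborhood retract, so we can fix $\rho>0$ and a continuous retraction
\[
\pi\colon X_{2\rho}=\{x\in\R^N:\dist(x,X)<2\rho\}\to X.
\]
For $y\in M$ let $B(y)=\{x\in M:|x-y|<\rho\}$.

By \emph{standard coordinates} $z$ at $y$ we mean geodesic normal coordinates if $y$ is an interior point, and Fermi coordinates if $y\in\partial M$. In the latter case $z_n\ge0$ is the distance to $\partial M$, and $z_1,\dots,z_{n-1}$ are the normal coordinates in $\partial M$, centered at $y$, of the nearest boundary point. In both cases $g_{ij}=\delta_{ij}+O(|z|)$.

\subsection{An improved Sobolev inequality}

The sharp Sobolev inequality of Federer--Fleming \cite{FF} and Maz'ya \cite{Ma} states that
\begin{equation}\label{eq:FF}
S_1\|h\|_{L^q(\R^n)}\le\int_{\R^n}|\nabla h|\qquad\text{for all }h\in W^{1,1}(\R^n).
\end{equation}
By even reflection, it holds on a half-space, with no boundary condition, with the constant $S_2=2^{-1/n}S_1$.

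\begin{lemma}\label{lem:sobolev}
There are points $y_1,\dots,y_\ell\in X$ and a constant $C$ with the following property. If $v\in V$ is nonnegative and $\int_{B(y_i)}v^q\le\frac12\int_Mv^q$ for $i=1,\dots,\ell$, then
\[
\gamma S_k\|v\|_{L^q}\le\int_M|\nabla v|+C\int_Mv.
\]
\end{lemma}

\begin{proof}
Set $a(y)=1/2$ for $y\in X$ and $a(y)=1$ for $y\in M\setminus X$. Every $y\in M$ has an open neighborhood $U_y\subset B(y)$ such that
\begin{equation}\label{eq:local}
\gamma S_k\,a(y)^{1/n}\|h\|_{L^q}\le\int_M|\nabla h|\qquad\text{for all $h\in V$ supported in $U_y$}.
\end{equation}
Indeed, for the Euclidean metric of the standard coordinates at $y$, this holds with a strictly larger constant:
\begin{itemize}
\item If $y\in X$, it holds with $S_k>\gamma S_k2^{-1/n}$. (At a boundary point in the Dirichlet case, extend $h$ by zero and use \eqref{eq:FF}.)
\item If $y\notin X$, then $k=2$ and $y$ is interior, so it holds with $S_1>\gamma S_2$.
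\end{itemize}
Since $g_{ij}(y)=\delta_{ij}$, inequality \eqref{eq:local} follows when $U_y$ is small enough.

Cover $M$ by finitely many sets $U_{y_i}$, numbered so that $y_i\in X$ exactly when $i\le\ell$, and let $(\chi_i)$ be a smooth partition of unity subordinate to this cover. We may assume $\|v\|_{L^q}=1$. Then $\int_{U_{y_i}}v^q\le a(y_i)$ for every $i$. As $(q-1)n=q$, H\"older's inequality and \eqref{eq:local} give
\[
\gamma S_k\int_M\chi_iv^q\le\gamma S_k\|\chi_iv\|_{L^q}\Big(\int_{U_{y_i}}v^q\Big)^{1/n}
\le\int_M\chi_i|\nabla v|+\int_M|\nabla\chi_i|\,v.
\]
Summing over $i$ proves the lemma.
\end{proof}

\subsection{Concentration}\label{sec:conc}

Let $\Phi(t)=\sigma^{-1}\int_0^t\sqrt{2W(s)}\de s$ for $t\in[0,1]$, and extend $\Phi$ by $0$ for $t<0$ and by $1$ for $t>1$. This is a Lipschitz function of class $C^1$.

\begin{proposition}\label{prop:conc}
If $\delta$ is small and \eqref{eq:range} holds, then for every $u\in\CH$ with $\CE_\eps(u)\le\theta'J(m)$ there is $i\in\{1,\dots,\ell\}$ such that
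\[
\int_{B(y_i)}\Phi(u)^q>\frac12\int_M\Phi(u)^q.
\]
\end{proposition}

\begin{proof}
The function $v=\Phi(u)$ is nonnegative and belongs to $V$. From
\[
\sigma|\nabla v|\le\sqrt{2W(u)}\,|\nabla u|\le\frac\eps2|\nabla u|^2+\frac1\eps W(u)
\]
we get $\int_M|\nabla v|\le\theta'S_km^{1/q}$. For $s\in\{1,q\}$, the function $t\mapsto\Phi(t)^s-t$ is Lipschitz on $\R$ and vanishes at $0$ and $1$. By \eqref{eq:wells}, the Cauchy--Schwarz inequality and \eqref{eq:range},
\[
\Big|\int_Mv^s-m\Big|\le C\int_M\sqrt{W(u)}\le C\sqrt{\eps\,\CE_\eps(u)}\le C\sqrt\delta\,m.
\]
If no index $i$ had the stated property, Lemma \ref{lem:sobolev} would give
\[
(1+o(1))\,\gamma S_km^{1/q}\le\theta'S_km^{1/q}+Cm.
\]
Dividing by $S_km^{1/q}$, we would get $\gamma\le\theta'+o(1)$, which is false for small $\delta$.
\end{proof}

\subsection{Photography map}\label{sec:photo}

In the Neumann case let $\CL$ be the identity of $X$. In the Dirichlet case, following \cite{CNOOP}, let $\CL\colon X\to X$ push $M$ into its interior along a collar of $\partial M$. In both cases $\CL$ is homotopic to the identity.

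\begin{proposition}\label{prop:photo}
If $\delta$ is small and \eqref{eq:range} holds, there is a continuous map $\CP\colon X\to\CH$ such that, for every $x\in X$, the function $\CP(x)$ vanishes outside $B(\CL(x))$ and $\CE_\eps(\CP(x))<\theta J(m)$.
\end{proposition}

\begin{proof}
\emph{The profile.} Fix $\tau>0$ with $\sigma_\tau=\int_0^1\sqrt{2W(t)+\tau}\de t<\theta\sigma$. The solution of $\psi'=\sqrt{2W(\psi)+\tau}$, $\psi(0)=0$, reaches the value $1$ at a finite time $L$. Extend $\psi|_{[0,L]}$ by $0$ on the left and by $1$ on the right. The function $e=\frac12\psi'^2+W(\psi)$ then satisfies
\[
\int_\R e\le\int_0^L\psi'^2=\sigma_\tau.
\]

\emph{The droplets.} Let $y$ range over the compact set $K=\CL(X)$. There is $r_0>0$, independent of $y$, such that the standard coordinates at $y$ parametrize a subset of $B(y)$ by the ball (if $k=1$) or half-ball (if $k=2$) of radius $2r_0$. The estimate $g_{ij}=\delta_{ij}+O(|z|)$ is uniform in $y$. The function $d_y=|z|$ does not depend on the choice of orthonormal frame, and $d_y(x)$ is smooth in $(x,y)$ for $x\neq y$. For $0\le r\le r_0$ set
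\[
u_{y,r}=\psi\Big(\frac{r-d_y}{\eps}\Big),
\]
extended by zero outside the chart. The map $(y,r)\mapsto u_{y,r}\in V$ is continuous by dominated convergence. Indeed, if $(y_j,r_j)\to(y,r)$, the functions $u_{y_j,r_j}$ and their gradients are uniformly bounded, and they converge off the null set where $d_y\in\{0,\,r-L\eps,\,r\}$.

\emph{The mass.} The integral of $u_{y,r}$ vanishes at $r=0$ and is strictly increasing in $r$. Let $r_m=(km/\omega_n)^{1/n}$ and
\[
\bar r=r_m+r_m^{3/2}+L\eps=(1+o(1))\,r_m.
\]
For small $\delta$ we have $\bar r<r_0$, and $u_{y,\bar r}=1$ on the set $\{d_y\le r_m+r_m^{3/2}\}$, whose volume is $(1+O(r_m))(1+r_m^{1/2})^n\,m>m$. Hence there is a unique $r(y)\in[0,\bar r]$ with $u_{y,r(y)}\in\CH$. The function $y\mapsto r(y)$ is continuous, because its graph is closed in the compact set $K\times[0,\bar r]$. We define $\CP(x)=u_{y,r(y)}$ with $y=\CL(x)$.

\emph{The energy.} In polar coordinates,
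\begin{align*}
\CE_\eps(u_{y,r(y)})&\le(1+o(1))\,\frac{n\omega_n}{k}\int_0^{r(y)}\frac1\eps\,e\Big(\frac{r(y)-s}{\eps}\Big)s^{n-1}\de s\\
&\le(1+o(1))\,\frac{n\omega_n}{k}\,\bar r^{\,n-1}\sigma_\tau=(1+o(1))\,\sigma_\tau S_km^{1/q}.
\end{align*}
This is less than $\theta J(m)$ for small $\delta$.
\end{proof}

\subsection{Barycenter map}

For $u\in\CH$ with $\CE_\eps(u)\le\theta'J(m)$, set
\[
w_i(u)=\Big(\int_{B(y_i)}\Phi(u)^q-\frac12\int_M\Phi(u)^q\Big)^+,\qquad
\beta(u)=\frac{\sum_{i=1}^\ell w_i(u)\,y_i}{\sum_{i=1}^\ell w_i(u)}\in\R^N,
\]
where $t^+=\max\{t,0\}$. The weights $w_i$ are continuous because $\Phi^q$ is Lipschitz, and their sum is positive by Proposition \ref{prop:conc}. Thus $\beta$ is continuous.

If $w_i(u)$ and $w_j(u)$ are both positive, each of $B(y_i)$ and $B(y_j)$ carries more than half of $\int_M\Phi(u)^q$. The two sets then intersect, and so $|y_i-y_j|<2\rho$. Averaging over $j$ gives $|\beta(u)-y_i|<2\rho$. Therefore $\beta(u)\in X_{2\rho}$, and $\CB=\pi\circ\beta$ is a continuous map into $X$.

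\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Fix $\delta$ for which Propositions \ref{prop:conc} and \ref{prop:photo} hold, and define $m^*$, $\eps_m$, $c_m$ as in Remark \ref{rem:explicit}. Let $m<m^*$, $\eps<\eps_m$ and $x\in X$. Since $\CP(x)$ vanishes outside $B(\CL(x))$, every $B(y_i)$ with $w_i(\CP(x))>0$ meets $B(\CL(x))$. Hence $|\beta(\CP(x))-\CL(x)|<2\rho$, and
\[
(t,x)\mapsto\pi\big((1-t)\CL(x)+t\beta(\CP(x))\big),\qquad t\in[0,1],
\]
is a homotopy from $\CL$ to $\CB\circ\CP$. So $\CB\circ\CP$ is homotopic to the identity of $X$.

By Lemma \ref{lem:PS}, Theorem \ref{thm:photo} applies to $f=\CE_\eps|_\CH\ge0$ with $c=\theta J(m)$ and $c'=\theta'J(m)$. For $X=M$ its conclusion is Theorem \ref{thm:B}. For $X=\partial M$ it is Theorem \ref{thm:A}, because a closed manifold of positive dimension is not contractible, and so $\cat(\partial M)>1$.
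\end{proof}

\section{The full result without the subcritical growth assumption}\label{sec:growth}

Without (A3), the energy need not be finite on all of $H^1(M)$. We therefore work with classical solutions. We call a solution $u$ non-degenerate if the bilinear form
\[
(\xi,\zeta)\mapsto\int_M\Big(\eps\langle\nabla\xi,\nabla\zeta\rangle+\frac1\eps W''(u)\,\xi\zeta\Big)
\]
has trivial kernel on $\{\xi\in V:\int_M\xi=0\}$. This form is a compact perturbation of a coercive one, so under (A3) the definition agrees with the usual one.

\begin{theorem}\label{thm:growth}
With these conventions, Theorems \ref{thm:A} and \ref{thm:B} hold under {\rm(A1)} and {\rm(A2)} alone.
\end{theorem}

As in \cite{BNOP,CNOOP}, we truncate the potential. The a priori bound used in \cite{CNOOP} depends on the energy of the solution, whereas the following one does not. Note that $R>1$ in (A2), since $W'(1)=0$, and set
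\[
A=\max_{[-R,R]}|W'|,\qquad T=\max\{R,(A+1)/\alpha\}.
\]

\begin{proposition}\label{prop:bound}
There is $m_0=m_0(M,g)>0$ such that, if {\rm(A2)} holds, $0<m<m_0$ and $0<\eps\le1$, then every classical solution of the Neumann or Dirichlet problem satisfies $|u|\le T$.
\end{proposition}

\begin{proof}
Fix a smooth function $\varphi_0\ge0$ with integral $1$, supported in the interior of $M$. Choose $m_0$ so that $\varphi=m\varphi_0$ satisfies $\varphi\le1$ and $|\Delta\varphi|\le1$ for $m<m_0$.

We claim that $|\eps\lambda|\le A+1$. If $u=\varphi$, this is immediate from \eqref{eq:PDE}. Otherwise $u-\varphi$ takes both signs, since its integral is zero. For $\zeta\in V$, the equation gives
\[
\eps\lambda\int_M\zeta=\eps^2\int_M\langle\nabla(u-\varphi),\nabla\zeta\rangle+\int_M\big(W'(u)-\eps^2\Delta\varphi\big)\zeta.
\]
Taking $\zeta=(u-\varphi)^+$ and using $W'\ge-A$ on $[0,+\infty)$, we get $\eps\lambda\ge-A-1$. Taking $\zeta=(\varphi-u)^+$ and using $W'\le A$ on $(-\infty,1]$, we get $\eps\lambda\le A+1$. This proves the claim.

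Testing \eqref{eq:PDE} with $(u-T)^+\in V$ now gives $\int_M(W'(u)-\eps\lambda)(u-T)^+\le0$. Where $u>T$ we have $W'(u)\ge\alpha u>A+1\ge\eps\lambda$, so $u\le T$ everywhere. Testing with $(-u-T)^+$ gives $u\ge-T$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $\chi\in C_c^\infty(\R,[0,1])$ be equal to $1$ near $[-T,T]$, and put
\[
\widehat W(t)=\int_0^t\big(\chi(s)W'(s)+(1-\chi(s))\,\alpha s\big)\de s.
\]
Then $\widehat W$ is of class $C^3$, equals $W$ near $[-T,T]$, and satisfies (A2) with the same $R$ and $\alpha$. In particular it is positive off $\{0,1\}$, satisfies (A1), and has the same constants $A$ and $T$. It also satisfies (A3) with $p=2$.

Let $m<m_0$ and $\eps\le1$. By Proposition \ref{prop:bound}, applied to both potentials, the problems for $W$ and $\widehat W$ have the same solutions, with the same energies and the same bilinear forms. It remains to apply Theorems \ref{thm:A} and \ref{thm:B} to $\widehat W$.
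\end{proof}

\begin{thebibliography}{99}

\bibitem{ACNPP} J.~H. Andrade, D. Corona, S. Nardulli, P. Piccione and R. Ponciano, \emph{From bubbles to clusters: multiple solutions to the Allen--Cahn system}, arXiv:2410.17026.

\bibitem{ANP} J.~H. Andrade, S. Nardulli and R. Ponciano, \emph{Survey on topological methods for Allen--Cahn equations and systems}, arXiv:2604.23920.

\bibitem{AnNP} G. Antonelli, S. Nardulli and M. Pozzetta, \emph{The isoperimetric problem via direct method in noncompact metric measure spaces with lower Ricci bounds}, ESAIM Control Optim. Calc. Var. 28 (2022), Paper 57.

\bibitem{Au} T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem{BR} V. Bayle and C. Rosales, \emph{Some isoperimetric comparison theorems for convex bodies in Riemannian manifolds}, Indiana Univ. Math. J. 54 (2005), 1371--1394.

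\bibitem{BC} V. Benci and G. Cerami, \emph{Multiple positive solutions of some elliptic problems via the Morse theory and the domain topology}, Calc. Var. Partial Differential Equations 2 (1994), 29--48.

\bibitem{BNOP} V. Benci, S. Nardulli, L.~E. Osorio Acevedo and P. Piccione, \emph{Lusternik--Schnirelman and Morse theory for the Van der Waals--Cahn--Hilliard equation with volume constraint}, Nonlinear Anal. 220 (2022), 112851. Corrigendum (with D. Corona), Nonlinear Anal. 238 (2024).

\bibitem{BM} P. B\'erard and D. Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 513--541.

\bibitem{CCELM} E.~A. Carlen, M.~C. Carvalho, R. Esposito, J.~L. Lebowitz and R. Marra, \emph{Droplet minimizers for the Cahn--Hilliard free energy functional}, J. Geom. Anal. 16 (2006), 233--264.

\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, Boston, 1993.

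\bibitem{CNOOP} D. Corona, S. Nardulli, R. Oliver-Bonafoux, G. Orlandi and P. Piccione, \emph{Multiplicity results for mass constrained Allen--Cahn equations on Riemannian manifolds with boundary}, Math. Ann. (2025). Our references are to the version arXiv:2401.17847.

\bibitem{Fa} M.~M. Fall, \emph{Area-minimizing regions with small volume in Riemannian manifolds with boundary}, Pacific J. Math. 244 (2010), 235--260.

\bibitem{FF} H. Federer and W.~H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) 72 (1960), 458--520.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{Ma} V.~G. Maz'ya, \emph{Classes of domains and imbedding theorems for function spaces}, Soviet Math. Dokl. 1 (1960), 882--885.

\bibitem{Mo} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.

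\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

\bibitem{Na} S. Nardulli, \emph{The isoperimetric profile of a noncompact Riemannian manifold for small volumes}, arXiv:1009.0319.

\bibitem{Pa63} R.~S. Palais, \emph{Morse theory on Hilbert manifolds}, Topology 2 (1963), 299--340.

\bibitem{Pa66} R.~S. Palais, \emph{Lusternik--Schnirelman theory on Banach manifolds}, Topology 5 (1966), 115--132.

\bibitem{Pe} J. Petean, \emph{Multiplicity results for the Yamabe equation by Lusternik--Schnirelmann theory}, J. Funct. Anal. 276 (2019), 1788--1805; arXiv:1611.01177.

\end{thebibliography}

\end{document}
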